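\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A distribution-free deep factorisation\\ for processes driven by symmetric stable noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The deep factorisation of a stable process describes the records of its distance from the origin. Its known forms rest on self-similarity and the Markov property and, in higher dimensions, on isotropy. We show that, for symmetric noise, the radial part of the ascending factor needs none of these.

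Let $X$ be a stochastic integral with respect to symmetric $\alpha$-stable noise, in any dimension, with any spectral measure and any predictable integrand. We prove that the record values of $|X|^2$ always form the range of an $\alpha/2$-stable subordinator, and that, given this set, the record positions form a martingale. In particular, the law of the radius at first exit from a ball is explicit and does not depend on the coefficients. For stochastic differential equations only two-sided estimates were known.

The coefficients enter through a descending factor, which we also compute. It yields sharp, dimension-free bounds on the joint law of exit time and overshoot. In the convex order, the exit time measured in the natural clock lies between a Mittag-Leffler variable and the exit time of the one-dimensional stable process. We also obtain a projective Riesz--Bogdan--Zak transform for the whole class and a limit theorem for heavy-tailed walks whose directions are chosen by an adversary, and we show that the phenomenon characterises Euclidean norms.
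\end{abstract}

\section{Introduction}

Fix $\alpha\in(0,2)$ and write $\beta=\alpha/2$ throughout. Let $Z$ be the real L\'evy process with characteristic exponent $|\theta|^\alpha$. Its Wiener--Hopf factorisation is
\[
|\theta|^\alpha=(\mathrm{i}\theta)^\beta(-\mathrm{i}\theta)^\beta,\qquad\theta\in\RR .
\]
The second factor says that the record values of $Z$ form the range of a $\beta$-stable subordinator. This is the origin of the classical first passage laws for half-lines; see \cite{Bertoin}.

Kyprianou \cite{Deep1} found another factorisation, which governs the records of $|Z|$ and applies also to asymmetric stable processes. It is the matrix Wiener--Hopf factorisation of the Markov additive process attached to $Z$ by the Lamperti--Kiu transform, and he called it the \emph{deep factorisation}. It was developed in \cite{Deep2} and extended to isotropic stable processes in $\RR^d$ in \cite{Deep3}. The radial part of the isotropic process had been factorised in \cite{CPP}. The aim of this theory is to give for balls what the classical theory gives for half-lines, in the tradition of the exit laws of Blumenthal, Getoor and Ray \cite{BGR} and Rogozin \cite{Rog}.

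The method needs a self-similar Markov process, and the computations in $\RR^d$ need rotation invariance. All of this is lost for
\begin{equation}\label{SDE}
\dd X_t=\sigma_t\,\dd \mathbf Z_t ,
\end{equation}
where $\mathbf Z$ is a multidimensional symmetric $\alpha$-stable process and $\sigma$ is a predictable matrix. Much less is known here. Ryznar \cite{Ryznar} showed that Getoor's formula \cite{Getoor} for the mean exit time from a ball holds, up to a constant, for every symmetric stable L\'evy process; see also \cite{RosOton}. Kulczycki and Ryznar \cite{KR} recently treated the equations of Bass and Chen \cite{BC}, in which $\mathbf Z$ has independent coordinates and $\sigma_t=\sigma(X_{t-})$ is bounded, continuous and non-degenerate. They proved two-sided estimates for the density of the radius at first exit from a ball, with constants depending on the dimension and on the bounds for $\sigma$.

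In this article we show that every process of the form \eqref{SDE} has a deep factorisation of its radial part, and that the ascending factor is always the same. For example, if $|X_0|^2=s<r$ and $\tau$ is the first time that $|X|^2$ exceeds $r$, then
\begin{equation}\label{exitlaw}
\PP(|X_\tau|^2\in\dd y)=\frac{\sin\pi\beta}{\pi}\Big(\frac{r-s}{y-r}\Big)^{\beta}\frac{\dd y}{y-s},\qquad y>r,
\end{equation}
provided only that the noise is not eventually switched off. The integrand may be discontinuous, degenerate and path-dependent, and the dimension may be infinite. The same rigidity holds for the entire set of radial records, and for the conditional mean of the record positions. The exit time does depend on the coefficients, and we find its two extreme laws.

There are three steps in the argument. First, a symmetric stable generator is an average of one-dimensional operators acting along lines, and on each line $|x|^2$ is a square plus a constant. The ascending factor, written in the variable $|x|^2$, commutes with translations and so does not see this constant. Second, optional stopping turns this into Abel integral equations for the exit law, which can be solved. Third, the descending factor is monotone in the angle between the noise and the radius, and this gives a comparison principle for the exit time.

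Several ingredients come from earlier work. Factorisations of the fractional Laplacian on radial functions into one-sided fractional integrals are classical \cite{Rubin}; see \cite{CPP} for the probabilistic form and \cite{Dyda} for related computations. The fact that $(r-|x|^2)_+^{\beta-1}$ is harmonic along every line inside the ball is used in \cite{KR} to build barriers, and \eqref{exitlaw} is a short step from it. Extremality of the radial and tangential directions, for radial functions satisfying convexity conditions, appears in \cite{BGT}. Our comparison follows the general pattern of \cite{BR}, with time randomised as in \cite{Carr}.

We do not treat asymmetric noise, and \eqref{exitlaw} is false for it. By Rogozin's formula, a one-dimensional stable process with two-sided jumps and positivity parameter $\rho$ has a radial exit density with a singularity of order $\alpha\max(\rho,1-\rho)$. Thus we extend the case $\rho=1/2$ of \cite{Deep1}, and the asymmetric problem in higher dimensions is not solved here.

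\bigskip

The article is organised as follows. Section \ref{s:main} defines the class of processes and states the main results. Section \ref{s:RBZ} gives the projective Riesz--Bogdan--Zak transform. In Section \ref{s:asc} we prove the factorisation and identify the ascending ladder process. In Section \ref{s:desc} we use the descending factor to study the exit time. Section \ref{s:further} contains some further identities, the limit theorem for walks and the characterisation of Euclidean norms.

\section{Stable martingales and their radial records}\label{s:main}

We first describe the processes, then the two factors, and then state the main results.

\subsection{Stable martingales}

Let $H$ be a real separable Hilbert space, of finite or infinite dimension, with unit sphere $\mathbb S$. Write $C_b^\infty(H)$ for the smooth functions which are bounded together with each of their derivatives. For $v\in H$ put
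\[
L_vF(x)=c_\alpha\int_0^\infty\frac{F(x+tv)+F(x-tv)-2F(x)}{t^{1+\alpha}}\,\dd t,
\qquad c_\alpha=\Gamma(1+\alpha)\frac{\sin\pi\beta}{\pi}.
\]
This is the generator of $x+Zv$. It satisfies $L_{av}=|a|^\alpha L_v$. For $F\in C_b^\infty(H)$, the function $L_eF$ is bounded uniformly in $e\in\mathbb S$.

We work with a filtration $(\FF_t)$ satisfying the usual conditions. A c\`adl\`ag adapted process $X$ in $H$ is called a \emph{symmetric $\alpha$-stable martingale}, or just a \emph{stable martingale}, if the following holds. There are a continuous, non-decreasing, adapted process $A$ with $A_0=0$, and a progressively measurable process $(\mu_t)$ of probability measures on $\mathbb S$, such that
\begin{equation}\label{MP}
M^F_t:=F(X_t)-\int_0^t\int_{\mathbb S}L_eF(X_u)\,\mu_u(\dd e)\,\dd A_u
\end{equation}
is a local martingale for every $F\in C_b^\infty(H)$. We call $A$ the \emph{clock} and $\mu_t$ the \emph{law of directions}. The name refers to \eqref{MP}; the process $X$ itself need not be integrable. Unless we say otherwise, $X_0=x$ is deterministic and $A_\infty=\infty$.

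A symmetric stable L\'evy process $\mathbf Z$ with exponent $\int|\ip\theta e|^\alpha\Lambda(\dd e)$ is a stable martingale whose clock is $t$ times the mass of $\Lambda$. By It\^o's formula, so is the stochastic integral \eqref{SDE}, with
\[
A_t=\int_0^t\int|\sigma_ue|^\alpha\,\Lambda(\dd e)\,\dd u,
\]
whenever this is finite for all $t$ and diverges as $t\to\infty$. Here $\mu_t$ is the normalised image of $|\sigma_te|^\alpha\Lambda(\dd e)$ under $e\mapsto\sigma_te/|\sigma_te|$. The class is preserved by invertible affine maps, so statements about balls apply also to ellipsoids. In one dimension a stable integral is a time change of $Z$ \cite{RW}. In higher dimensions there is no such reduction.

\subsection{Radial records and the two factors}

Put $R_t=|X_t|^2$ and, for $r>|x|^2$,
\[
\tau_r=\inf\{t\ge0:R_t>r\},\qquad Y_r=R_{\tau_r}.
\]
We shall see that $\tau_r<\infty$ almost surely. By right-continuity $Y_r\ge r$. The \emph{record set} $\mathcal R$ is the closure of $\{\sup_{u\le t}R_u:t\ge0\}$, and $Y_r=\inf(\mathcal R\cap(r,\infty))$.

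We use the following standard facts about the subordinator with Laplace exponent $\lambda^\beta$, started from $s$; see \cite[Chapter III]{Bertoin}. Its potential density is $(u-s)_+^{\beta-1}/\Gamma(\beta)$, where $a_+^{\beta-1}=0$ for $a\le0$. Its position at first passage above $r\geq s$ has the law of
\begin{equation}\label{beta}
s+(r-s)/U,\qquad U\sim\mathrm{Beta}(\beta,1-\beta).
\end{equation}
For $s<r$ this is the law in \eqref{exitlaw}.

Let $\mathcal C=C_c^\infty([0,\infty))$; its elements need not vanish at $0$. The \emph{ascending operator} is the potential operator of this subordinator,
\[
Im(s)=\frac1{\Gamma(\beta)}\int_s^\infty(u-s)^{\beta-1}m(u)\,\dd u .
\]
It is a bijection of $\mathcal C$, whose inverse is the fractional derivative of order $\beta$. For $w\in[0,1]$ the \emph{descending operator} is
\begin{equation}\label{K}
K_wm(s)=m(s)+\int_0^1\big(m(s)-m(s(1-w\theta))\big)\,k(\theta)\,\dd\theta,
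\end{equation}
where
\[
k(\theta)=\frac{\beta\sqrt\pi}{\Gamma(1-\beta)\Gamma(\beta+\frac12)}\,\theta^{-1-\beta}(1-\theta)^{\beta-1/2}.
\]
Thus $-K_w$ generates a non-increasing Markov process killed at unit rate. Note that $K_wm(s)$ depends only on the values of $m$ on $[0,s]$. Expanding $(1-w\theta)^n$ and evaluating the beta integrals gives
\begin{equation}\label{Kpower}
K_ws^n={}_2F_1(-n,-\beta;\tfrac12;w)\,s^n,\qquad n=0,1,2,\dots
\end{equation}
Finally, put
\[
\gamma=\frac{\Gamma(1+\alpha)}{\Gamma(1+\beta)}=\frac{4^\beta\,\Gamma(\beta+\frac12)}{\sqrt\pi},
\qquad w(x,e)=\frac{\ip xe^2}{|x|^2},
\]
with the immaterial convention $w(0,e)=0$.

\subsection{The deep factorisation}

The analytic statement is that $-L_e=\gamma K_wI^{-1}$ on radial functions.

\begin{theorem}\label{T:fact}
Let $m\in\mathcal C$ and $F(x)=Im(|x|^2)$. Then
\[
L_eF(x)=-\gamma\,K_{w(x,e)}m(|x|^2),\qquad x\in H,\ e\in\mathbb S .
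\]
\end{theorem}

The direction $e$ appears only in the descending factor. Our main result is the probabilistic consequence. A polynomial on $H$ means a finite sum of continuous multilinear forms evaluated on the diagonal.

\begin{theorem}\label{T:ladder}
Let $X$ be any stable martingale issued from $x$, and let $s=|x|^2$.

\medskip\noindent
(i) The record set $\mathcal R$ has the law of the closed range of a $\beta$-stable subordinator started from $s$. In particular $Y_r$ has the law \eqref{exitlaw} for $r>s$. Moreover,
\[
\EE A_{\tau_r}=\frac{(r-s)^\beta}{\Gamma(1+\alpha)} .
\]

\noindent
(ii) Given $\mathcal R$, the record positions form a martingale:
\[
\EE\big[X_{\tau_{r'}}\,\big|\,\FF_{\tau_r}\vee\sigma(\mathcal R)\big]=X_{\tau_r},\qquad s<r<r'.
\]

\noindent
(iii) Let $r>s$. For each polynomial $P$ on $H$ of degree at most $n$, there is a real polynomial $Q$ of degree at most $\lfloor n/2\rfloor$ such that
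\[
\EE[P(X_{\tau_r})\,|\,Y_r]=Q(Y_r)\qquad\text{and}\qquad Q(s)=P(x).
\]
In particular $\EE[X_{\tau_r}\,|\,Y_r]=x$.
\end{theorem}

The conditional expectations make sense without integrability, because $|X_{\tau_r}|^2=Y_r$ is measurable with respect to the conditioning.

\begin{remark}
When $H=\RR$, parts (i) and (ii) determine the ascending ladder process completely. By (i), jumps of size $u$ in the running maximum of $\log|X|$ occur with intensity proportional to $\ee^{-\alpha u}(1-\ee^{-2u})^{-1-\beta}$. By (ii), the sign is kept at such a jump with probability $(1+\ee^{-u})/2$. Multiplying, we obtain the two densities
\[
\frac{\ee^{-\alpha u}}{(1-\ee^{-u})^{\beta+1}(1+\ee^{-u})^{\beta}}
\qquad\text{and}\qquad
\frac{\ee^{-\alpha u}}{(1-\ee^{-u})^{\beta}(1+\ee^{-u})^{\beta+1}} .
\]
These are the densities from which the Bernstein functions $\kappa_{q+i,p+j}$ of \cite{Deep1} are built when $\rho=1/2$.
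\end{remark}

For the exit time we need some reference processes. For $d\in\mathbb N$, let $\PP^{(d)}_s$ be the law of $R$ when $X$ is the isotropic stable process in $\RR^d$, with $\mu_t$ uniform, $A_t=t$ and $R_0=s$. Under $\PP^{(\infty)}_s$, let $R$ be a subordinator with Laplace exponent $\gamma\lambda^\beta$ started from $s$. Its passage time has a Mittag-Leffler law, with moments
\[
\EE^{(\infty)}_s\tau_r^n=\frac{n!\,(r-s)^{n\beta}}{\gamma^n\,\Gamma(1+n\beta)} .
\]
Let $\nu^{(d)}$ be the law of the squared first coordinate of a uniform unit vector in $\RR^d$. So $\nu^{(1)}=\delta_1$, and we put $\nu^{(\infty)}=\delta_0$. For a general stable martingale, let $\nu_t$ be the image of $\mu_t$ under $e\mapsto w(X_t,e)$.

\begin{theorem}\label{T:time}
Let $X$ be any stable martingale issued from $x$, and let $s=|x|^2<r$. Let $\varphi\ge0$ be convex and non-decreasing on $[0,\infty)$, and let $g\ge0$ be bounded and non-decreasing. Then
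\begin{equation}\label{compare}
\EE^{(\infty)}_s[\varphi(\tau_r)g(Y_r)]\le\EE[\varphi(A_{\tau_r})g(Y_r)]\le\EE^{(1)}_s[\varphi(\tau_r)g(Y_r)] .
\end{equation}
More generally, let $d\in\mathbb N\cup\{\infty\}$. If $\nu_t$ is stochastically smaller than $\nu^{(d)}$ whenever $X_t\ne0$, then the upper bound holds with $\EE^{(d)}_s$. If it is stochastically larger, then the lower bound holds with $\EE^{(d)}_s$.
\end{theorem}

When $g=1$ all three times have the same mean, so \eqref{compare} is a comparison in the convex order.

Both bounds are sharp. The upper one is attained by $x+Ze$ with $e$ parallel to $x$. For $x\ne0$, the lower one is attained in the plane by the solution of $\dd X_t=|X_{t-}|^{-1}X_{t-}^\perp\,\dd Z_t$, where $\perp$ is rotation through a right angle. For this solution $R_t=s+\sum_{u\le t}(\Delta Z_u)^2$, so it stays in a region where the coefficient is Lipschitz.

\section{A projective Riesz--Bogdan--Zak transform}\label{s:RBZ}

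The transform used in \cite{Deep1} is based on the map $x\mapsto-1/x$. In $\RR^d$ its usual generalisation is inversion in a sphere, which applies to the isotropic process \cite{BZ,ACGZ}. For anisotropic noise the right generalisation is a projective map, because such a map sends lines to lines and acts on each of them as a M\"obius transformation.

Let $\ell:H\to\RR$ and $\Theta:H\to H'$ be continuous affine maps, where $H'$ is another separable Hilbert space. Off the hyperplane $\{\ell=0\}$ put
\[
\Phi=\Theta/\ell,\qquad h=|\ell|^{\alpha-1},
\]
and put $h=0$ on the hyperplane.

\begin{theorem}\label{T:RBZ}
Let $X$ be a stable martingale issued from $x$, with $\ell(x)\ne0$. Let $T$ be a stopping time with $\EE A_T<\infty$. Suppose that, before time $T$, the process stays in a fixed bounded set $D$ on which $|\ell|$ is bounded away from zero. Then
\[
\frac{\dd\PP^\circ}{\dd\PP}\bigg|_{\FF_T}=\frac{h(X_T)}{h(x)}
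\]
defines a probability measure. Under $\PP^\circ$, the process $\Phi(X)$ is a stable martingale up to time $T$, with clock
\[
\int_0^t\int_{\mathbb S}|\Phi'(X_u)e|^\alpha\,\mu_u(\dd e)\,\dd A_u .
\]
\end{theorem}

For $H=\RR$ and $\Phi(x)=-1/x$ the new clock is $\int|X_u|^{-2\alpha}\dd A_u$, which is the time change in the symmetric case of \cite{Deep1}. The condition $\EE A_T<\infty$ is in fact automatic, by Lemma \ref{L:basic}(a) below.

\begin{proof}
Let $F\in C_b^\infty(H')$ be non-negative, and put $\tilde F=h\cdot(F\circ\Phi)$, with $\tilde F=0$ on the hyperplane. We first show that
\begin{equation}\label{intertwine}
L_e\tilde F(z)=h(z)\,(L_{\Phi'(z)e}F)(\Phi(z)),\qquad \ell(z)\ne0 .
\end{equation}
Define $\kappa$ by $\ell(z+te)=\ell(z)(1+\kappa t)$, and put $u=t/(1+\kappa t)$. Then
\[
\Phi(z+te)=\Phi(z)+u\,\Phi'(z)e,\qquad
|1+\kappa t|^{\alpha-1}\frac{\dd t}{|t|^{1+\alpha}}=\frac{\dd u}{|u|^{1+\alpha}} .
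\]
Write $f(u)=F(\Phi(z)+u\Phi'(z)e)$ and $J_\varepsilon=[-\varepsilon/(1-\kappa\varepsilon),\varepsilon/(1+\kappa\varepsilon)]$. For small $\varepsilon$,
\begin{equation}\label{subst}
\int_{|t|>\varepsilon}\tilde F(z+te)\frac{\dd t}{|t|^{1+\alpha}}=h(z)\int_{\RR\setminus J_\varepsilon}f(u)\frac{\dd u}{|u|^{1+\alpha}} .
\end{equation}
Replacing $J_\varepsilon$ by $[-\varepsilon,\varepsilon]$ changes the last integral by
\[
f(0)\,\alpha^{-1}\varepsilon^{-\alpha}\big((1+\kappa\varepsilon)^\alpha+(1-\kappa\varepsilon)^\alpha-2\big)+O(\varepsilon^{2-\alpha})=O(\varepsilon^{2-\alpha})
\]
up to sign. Subtracting $\tilde F(z)\int_{|t|>\varepsilon}|t|^{-1-\alpha}\dd t$ and letting $\varepsilon\downarrow0$ gives \eqref{intertwine}.

Next we extend \eqref{MP} to $\tilde F$. Let $\chi$ be smooth and non-increasing, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put
\[
\chi_j(z)=\chi(|z|^2/j)\big(1-\chi(j\ell(z)^2)\big).
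\]
Then $\chi_j\tilde F\in C_b^\infty(H)$ increases to $\tilde F$. For large $j$ it equals $\tilde F$ within a fixed distance $\varepsilon$ of $D$. For this $\varepsilon$, taken small, the integral \eqref{subst} is bounded uniformly in $z\in D$ and $e\in\mathbb S$. Hence $L_e(\chi_j\tilde F)\to L_e\tilde F$ boundedly on $D\times\mathbb S$.

Stopped at $T$, each $M^{\chi_j\tilde F}$ is dominated by a multiple of $1+A_T$, and is therefore a uniformly integrable martingale. Apply monotone convergence to its first term and dominated convergence to its second. It follows that $M^{\tilde F}$, stopped at $T$, is a uniformly integrable martingale.

Taking $F=1$ shows that $h(X_{t\wedge T})$ is a uniformly integrable martingale, so $\PP^\circ$ is a probability measure. For general $F$ put
\[
C_t=\int_0^t\int_{\mathbb S}(L_{\Phi'(X_u)e}F)(\Phi(X_u))\,\mu_u(\dd e)\,\dd A_u .
\]
By \eqref{intertwine} and integration by parts, $h(X)\big(F(\Phi(X))-C\big)$ is a $\PP$-local martingale up to time $T$. So $F(\Phi(X))-C$ is a $\PP^\circ$-local martingale. Adding constants removes the condition $F\ge0$. Since $L_{av}=|a|^\alpha L_v$, this is \eqref{MP} with the stated clock.
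\end{proof}

\section{The ascending ladder process}\label{s:asc}

We start with the factorisation itself. Below, $(a)_n$ is the rising factorial. We use the Chu--Vandermonde identity ${}_2F_1(-n,b;c;1)=(c-b)_n/(c)_n$.

\begin{proof}[Proof of Theorem \ref{T:fact}]
Write $x=x_0+te$ with $x_0\perp e$, and put $c=|x_0|^2$. Then $|x|^2=c+t^2$ and $|x|^2w(x,e)=t^2$. Let $m_c=m(c+\cdot)$. From the definitions,
\[
Im(c+t^2)=Im_c(t^2),\qquad K_{w(x,e)}m(|x|^2)=K_1m_c(t^2).
\]
It therefore suffices to prove that, for $m\in\mathcal C$,
\begin{equation}\label{oneD}
(-\partial_t^2)^{\beta}\,[Im(t^2)]=\gamma\,K_1m(t^2),\qquad t\in\RR .
\end{equation}

Consider first $m(u)=\ee^{-\lambda u}$ with $\lambda>0$, so that $Im=\lambda^{-\beta}m$. Let $N$ be a centred Gaussian variable of variance $2\lambda$. Then $\ee^{-\lambda t^2}=\EE\cos(tN)$ and $\EE|N|^p=(4\lambda)^{p/2}\Gamma(\frac{p+1}2)/\sqrt\pi$. Using $(2n)!=4^nn!(\frac12)_n$, we get
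\[
(-\partial_t^2)^{\beta}\ee^{-\lambda t^2}=\EE[|N|^\alpha\cos(tN)]
=\gamma\lambda^\beta\sum_{n\ge0}\frac{(\beta+\frac12)_n}{(\frac12)_n}\frac{(-\lambda t^2)^n}{n!} .
\]
The operator $m\mapsto K_1m(t^2)$ is continuous on $C^1[0,t^2]$. By \eqref{Kpower} with $w=1$, the sum therefore equals $K_1m(t^2)$. This proves \eqref{oneD} for exponentials.

Now let $m\in\mathcal C$. The function $z\mapsto m(-\log z)/z$ is smooth on $[0,1]$, so we may approximate it in $C^2[0,1]$ by polynomials $p_j$. Put $m_j(u)=\ee^{-u}p_j(\ee^{-u})$. Then $m_j-m$ and its first two derivatives are $o(1)\ee^{-u}$, uniformly in $u$, and the same holds for $Im_j-Im$. Hence $Im_j(t^2)\to Im(t^2)$ in $C_b^2(\RR)$, and $K_1m_j\to K_1m$ pointwise. So \eqref{oneD} passes to the limit.
\end{proof}

From now on fix $r>|x|^2$ and abbreviate $\tau=\tau_r$, $Y=Y_r$. Put
\[
\bar K_t=\int K_w\,\nu_t(\dd w),\qquad I_rm=I(m\mathbf 1_{[0,r]}).
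\]
If $m$ is bounded, then $I_rm$ is continuous and vanishes on $[r,\infty)$.

\begin{lemma}\label{L:basic}
(a) We have $\EE A_\tau<\infty$ and $\tau<\infty$ almost surely. For $F\in C_b^\infty(H)$, the process $M^F$ stopped at $\tau$ is a uniformly integrable martingale.

\smallskip\noindent
(b) Let $T\le\tau$ be a stopping time. On $\{R_T\le r\}$, the conditional law of $Y$ given $\FF_T$ is \eqref{beta} with $s=R_T$.

\smallskip\noindent
(c) For $m\in C^\infty[0,r]$, the following process is a uniformly integrable martingale:
\[
I_rm(R_{t\wedge\tau})+\gamma\int_0^{t\wedge\tau}\bar K_um(R_u)\,\dd A_u,\qquad t\ge0 .
\]
\end{lemma}

\begin{proof}
(a) Take $m\in\mathcal C$ equal to $1$ on $[0,r]$, so that $K_wm=1$ on $[0,r]$. By Theorem \ref{T:fact}, $Im(R_{t\wedge\tau})+\gamma A_{t\wedge\tau}$ is a local martingale. It is bounded below, hence a supermartingale, and so $\EE A_\tau<\infty$. As $A_\infty=\infty$, this forces $\tau<\infty$. Up to time $\tau$, every $M^F$ is dominated by a multiple of $1+A_\tau$.

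(b) Let $\eta\ge0$ be bounded and $\FF_T$-measurable, and suppose that it vanishes off $\{R_T\le r\}$. If $m\in C_c^\infty((r,\infty))$, then $K_wm=0$ on $[0,r]$. By Theorem \ref{T:fact} and optional stopping,
\begin{equation}\label{harm}
\EE[\eta\,Im(Y)]=\EE[\eta\,Im(R_T)].
\end{equation}
Since $m$ is arbitrary, Fubini's theorem gives
\begin{equation}\label{abel}
\EE[\eta\,(u-Y)_+^{\beta-1}]=\EE[\eta\,(u-R_T)_+^{\beta-1}]\qquad\text{for almost every }u>r .
\end{equation}
Multiply by $\ee^{-\lambda u}$ and integrate over $(r,\infty)$. As $Y\ge r$, the result is
\[
\Gamma(\beta)\lambda^{-\beta}\,\EE[\eta\,\ee^{-\lambda Y}]=\EE\Big[\eta\int_r^\infty\ee^{-\lambda u}(u-R_T)^{\beta-1}\dd u\Big].
\]
This determines the conditional Laplace transform of $Y$ as a function of $R_T$. For the stable subordinator started from $s\le r$, compute the potential of $\ee^{-\lambda u}\mathbf 1_{(u>r)}$ by the strong Markov property at first passage above $r$. This gives the same identity for the variable \eqref{beta}, and (b) follows.

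(c) Extend $m$ to an element of $\mathcal C$, and take $T$ and $\eta$ as above. By Theorem \ref{T:fact}, optional stopping and \eqref{abel},
\[
\gamma\,\EE\Big[\eta\int_T^\tau\bar K_um(R_u)\,\dd A_u\Big]=\EE[\eta\,(Im(R_T)-Im(Y))]=\EE[\eta\,I_rm(R_T)].
\]
On $\{R_T>r\}$ we have $T=\tau$ and $I_rm(R_T)=0$. Also $I_rm(Y)=0$. So the process in (c), evaluated at $T$, is the conditional expectation of its value at $\tau$.
\end{proof}

Part (b) also shows that exit from the open ball occurs at time $\tau$ almost surely. Indeed, if $R_T=r$ at that exit time $T$, then $Y=r$ by (b), while (b) with $T=0$ shows that $Y$ has a density.

To treat the position we need more harmonic functions. For $q\ge0$ let
\[
\mathcal C_q=\Big\{m\in C_c^\infty((r,\infty)):\int u^jm(u)\,\dd u=0\text{ for }0\le j<q\Big\}.
\]

\begin{lemma}\label{L:poly}
Let $P$ be a polynomial of degree at most $2q+1$, let $m\in\mathcal C_q$, and put $F(z)=P(z)\,Im(|z|^2)$. Then $L_eF(z)=0$ whenever $|z|^2\le r$ and $e\in\mathbb S$.
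\end{lemma}

\begin{proof}
Write $\bar m(u)=\int_u^\infty m$. Integration by parts gives
\begin{equation}\label{ibp}
s\,Im(s)=I[um-\beta\bar m](s),\qquad (I\bar m)'=-Im .
\end{equation}
If $m\in\mathcal C_j$ with $j\ge1$, then $um-\beta\bar m\in\mathcal C_{j-1}$. Iterating, we see that for $m\in\mathcal C_q$ and any real polynomial $p$ of degree at most $q$, we have $p\cdot Im\in I(\mathcal C_0)$.

Fix a line with direction $e$. On it, $P$ is a polynomial in $\ip ze$, and $\ip ze^2$ differs from $|z|^2$ by a constant. So on this line $P(z)=p_0(|z|^2)+\ip ze\,p_1(|z|^2)$, where $p_0$ and $p_1$ have degree at most $q$. Hence $F$ agrees on the line with
\[
Im_0(|z|^2)+\ip ze\,Im_1(|z|^2)
\]
for some $m_0,m_1\in\mathcal C_0$.

By Theorem \ref{T:fact}, $L_e$ annihilates the first term on $\{|z|^2\le r\}$. By \eqref{ibp}, the second term equals $-\frac12\partial_e[I\bar m_1(|z|^2)]$. Now $\bar m_1$ is constant on $[0,r+\varepsilon]$ for some $\varepsilon>0$. By Theorem \ref{T:fact} again, $L_e[I\bar m_1(|\cdot|^2)]$ is constant on $\{|z|^2<r+\varepsilon\}$. Since $L_e$ commutes with $\partial_e$, it annihilates the second term there as well.
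\end{proof}

\begin{proof}[Proof of Theorem \ref{T:ladder}]
(i) Let $s<r'<r$. If $Y_{r'}>r$, then $Y_r=Y_{r'}$. Otherwise, Lemma \ref{L:basic}(b) with $T=\tau_{r'}$ gives the conditional law of $Y_r$. So $(Y_r)_{r>s}$ is a Markov process in the filtration $(\FF_{\tau_r})$. It has the same one-dimensional laws and transition kernels as the process of first passage positions of the stable subordinator.

The set $\mathcal R$ avoids $(r,r'')$ exactly when $Y_r\ge r''$. Thus the finite-dimensional distributions of $(Y_r)$ determine the law of $\mathcal R$, and the first claim follows. Lemma \ref{L:basic}(c) with $m=1$ gives $\gamma\EE A_\tau=(r-s)^\beta/\Gamma(1+\beta)$, which is the formula for the mean.

(iii) Let $q=\lfloor n/2\rfloor$, and take $T$ and $\eta$ as in the proof of Lemma \ref{L:basic}. Define a signed measure on $[r,\infty)$ by
\[
\varrho(\dd y)=\EE\big[\eta\,(P(X_\tau)-P(X_T));\,Y\in\dd y\big].
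\]
Since $|P(X_\tau)|\le CY^{n/2}$, its total variation has a finite Laplace transform. For $m\in\mathcal C_q$, the function $F$ in Lemma \ref{L:poly} belongs to $C_b^\infty(H)$. That lemma and \eqref{harm} give
\[
\EE[\eta\,P(X_\tau)Im(Y)]=\EE[\eta\,P(X_T)Im(R_T)]=\EE[\eta\,P(X_T)Im(Y)].
\]
Hence the locally integrable function $\psi(u)=\int(u-y)_+^{\beta-1}\varrho(\dd y)$ annihilates $\mathcal C_q$.

The space $\mathcal C_q$ contains the $q$-th derivative of every test function on $(r,\infty)$. So $\psi$ agrees almost everywhere on $(r,\infty)$ with a polynomial $\sum_{j<q}a_j(u-r)^j$. Taking Laplace transforms,
\[
\Gamma(\beta)\lambda^{-\beta}\int\ee^{-\lambda(y-r)}\varrho(\dd y)=\sum_{j<q}a_j\,j!\,\lambda^{-j-1},\qquad\lambda>0 .
\]
Therefore
\begin{equation}\label{rho}
\varrho(\dd y)=(y-r)^{-\beta}p(y)\,\dd y,
\end{equation}
where $p$ is a polynomial of degree less than $q$, and $p=0$ if $q=0$. Take $T=0$ and $\eta=1$, and divide by the density \eqref{exitlaw}. We find that $\EE[P(X_\tau)\,|\,Y=y]-P(x)$ is a constant multiple of $(y-s)p(y)$. This proves (iii).

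(ii) For linear $P$, \eqref{rho} says that $\varrho=0$ for all $T$ and $\eta$. On $\{R_T>r\}$ we have $T=\tau$. Hence
\begin{equation}\label{onestep}
\EE[X_\tau\,|\,\FF_T\vee\sigma(Y)]=X_T\qquad\text{for every stopping time }T\le\tau .
\end{equation}
Now let $r<r'$ be as in the statement. Choose levels $r=r_0<r_1<\dots<r_N$ which include $r'$, and put $\mathcal G_j=\FF_{\tau_{r_j}}\vee\sigma(Y_{r_0},\dots,Y_{r_N})$. By the Markov property in (i), the variables $(Y_{r_i})_{i>j+1}$ are conditionally independent of $\FF_{\tau_{r_{j+1}}}$ given $Y_{r_{j+1}}$. So \eqref{onestep} yields
\[
\EE[X_{\tau_{r_{j+1}}}\,|\,\mathcal G_j]=\EE[X_{\tau_{r_{j+1}}}\,|\,\FF_{\tau_{r_j}}\vee\sigma(Y_{r_{j+1}})]=X_{\tau_{r_j}} .
\]
On the $\mathcal G_0$-measurable event $\{Y_{r'}\le C\}$, all record positions up to level $r'$ are bounded. The tower property therefore gives $\EE[X_{\tau_{r'}}|\mathcal G_0]=X_{\tau_r}$. As the levels vary, the $\sigma$-fields $\mathcal G_0$ form a directed family generating $\FF_{\tau_r}\vee\sigma(\mathcal R)$. A monotone class argument completes the proof.
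\end{proof}

\begin{remark}
The coefficients first appear in the second moments. Let $P$ be a quadratic form and $m\in\mathcal C_0$. On a line with direction $e$, the function $P(z)-P(e)|z|^2$ is affine in $\ip ze$. So \eqref{ibp} and Lemma \ref{L:poly} give $L_e[P\cdot Im(|\cdot|^2)]=\gamma\beta P(e)\int m$ in the ball. Repeating the proof of (iii), we obtain
\[
\EE[P(X_\tau)\,|\,Y]=P(x)+\frac{Y-s}{\EE A_\tau}\;\EE\int_0^\tau\!\!\int_{\mathbb S}P(e)\,\mu_t(\dd e)\,\dd A_t .
\]
For a L\'evy process, the coefficient of $Y-s$ is the integral of $P$ against the normalised spectral measure.
\end{remark}

\section{The descending factor and the exit time}\label{s:desc}

Fix $d\in\mathbb N\cup\{\infty\}$ and put $K^{(d)}=\int K_w\,\nu^{(d)}(\dd w)$. For finite $d$, the $j$-th moment of $\nu^{(d)}$ is $(\frac12)_j/(\frac d2)_j$. So \eqref{Kpower} gives
\[
K^{(d)}s^n={}_2F_1(-n,-\beta;\tfrac d2;1)\,s^n=\frac{(\frac d2+\beta)_n}{(\frac d2)_n}\,s^n=\frac{s^n}{\EE V^n},
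\]
where $V\sim\mathrm{Beta}(d/2,\beta)$. For $d=\infty$ the operator $K^{(d)}$ is the identity, and we put $V=1$. For bounded measurable $p$ on $[0,r]$ define
\[
m_p(s)=\EE p(sV),\qquad Gp=\gamma^{-1}I_rm_p .
\]
Then $K^{(d)}m_p=p$ for every polynomial $p$. Moreover,
\begin{equation}\label{green}
Gp(s)=\EE^{(d)}_s\int_0^\tau p(R_t)\,\dd t,\qquad 0\le s\le r.
\end{equation}
For $d=\infty$ this is the potential of the subordinator. For finite $d$ and polynomial $p$ it is Lemma \ref{L:basic}(c), whose proof also allows $s=r$. It extends to bounded measurable $p$, because both sides are finite measures on $[0,r]$.

\begin{lemma}\label{L:super}
Let $p$ be continuous and non-increasing on $[0,r]$. Suppose that $\nu_t$ is stochastically smaller than $\nu^{(d)}$ whenever $X_t\neq0$. Then
\[
Gp(R_{t\wedge\tau})+\int_0^{t\wedge\tau}p(R_u)\,\dd A_u,\qquad t\ge0,
\]
is a supermartingale. If $\nu_t$ is stochastically larger than $\nu^{(d)}$, it is a submartingale.
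\end{lemma}

\begin{proof}
Suppose first that $p$ is a polynomial. Then $m_p$ is a polynomial which is non-increasing on $[0,r]$. By \eqref{K}, $K_wm_p(s)$ is non-increasing in $w$ for $s\in[0,r]$, and it does not depend on $w$ when $s=0$. In the first case, therefore,
\[
\bar K_tm_p(R_t)\ge K^{(d)}m_p(R_t)=p(R_t),\qquad t<\tau,
\]
and in the second case the inequality is reversed. The claim now follows from Lemma \ref{L:basic}(c).

A general $p$ is the uniform limit of its Bernstein polynomials on $[0,r]$, and these are non-increasing. As $\EE A_\tau<\infty$, the corresponding processes converge in $L^1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:time}]
Every law on $[0,1]$ lies stochastically between $\nu^{(\infty)}$ and $\nu^{(1)}$, so \eqref{compare} follows from the general statement. We prove the upper bound. The lower bound is proved in the same way, with submartingales.

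We can write $\varphi(a)=\varphi(0)+\int(a-t)_+\,\omega(\dd t)$ for a measure $\omega$ on $[0,\infty)$. The law of $Y$ is the same for all the processes involved. Hence it suffices to treat $\varphi(a)=(a-t)_+$ and, by continuity, to take $t>0$. Since $Y$ has a density, we may also assume by approximation that $g$ is continuous.

Fix $\lambda>0$. Let $0=\zeta_0<\zeta_1<\cdots$ be the arrival times of an independent Poisson process of rate $\lambda$. For $s\in[0,r]$ put
\[
p_0(s)=\EE g\big(s+(r-s)/U\big),\qquad p_n(s)=\EE^{(d)}_s[g(Y);\tau>\zeta_n]\quad(n\ge1),
\]
and
\[
u_n(s)=\EE^{(d)}_s[(\tau-\zeta_n)_+\,g(Y)]\quad(n\ge0).
\]
Set $u_n=0$ on $(r,\infty)$. By the Markov property, $\EE^{(d)}_s[g(Y);\tau>a]=\EE^{(d)}_s[p_0(R_a);\tau>a]$. Together with \eqref{green}, this gives the first of the relations
\begin{equation}\label{rec}
u_n=Gp_n\quad(n\ge0),\qquad p_n=\lambda(u_{n-1}-u_n)\quad(n\ge1).
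\end{equation}
The second holds because $\zeta_n$ has density $\lambda\PP(\zeta_{n-1}\le a<\zeta_n)$ at $a$.

We check that Lemma \ref{L:super} applies to every $p_n$. The function $p_0$ is continuous and non-increasing, because $s+(r-s)/U=r+(r-s)(1/U-1)$. For $n\ge1$, continuity follows from \eqref{rec}. For monotonicity, it is enough to show that
\[
s\mapsto\EE^{(d)}_s\big[p_0(R_a);\ \textstyle\sup_{u\le a}R_u\le r\big]
\]
is non-increasing, since $\PP^{(d)}_s(\tau=\zeta_n)=0$. This is clear for the subordinator. For finite $d$, recall that the isotropic stable density is radial and non-increasing. The class of non-negative, radial, non-increasing functions on $\RR^d$ is closed under convolution and under multiplication. This proves monotonicity when the supremum is taken over a dyadic grid in $[0,a]$. By right-continuity of the paths, we may then let the mesh tend to zero.

We return to $X$. By Lemma \ref{L:super} and \eqref{rec}, the processes
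\[
N^j_a=u_j(R_{a\wedge\tau})+\int_0^{a\wedge\tau}p_j(R_u)\,\dd A_u,\qquad a\ge0,
\]
are supermartingales. Fix $n\ge1$, and put
\[
\pi_j(a)=\ee^{-\lambda a}\frac{(\lambda a)^j}{j!},\qquad\bar\pi(a)=1-\sum_{j<n}\pi_j(a)=\PP(\zeta_n\le a).
\]
For $a\le\tau$ define
\[
W_a=\sum_{j=0}^{n-1}\pi_j(A_a)\,u_{n-j}(R_a)+\bar\pi(A_a)\,u_0(R_a)+\int_0^a\bar\pi(A_u)\,p_0(R_u)\,\dd A_u .
\]
We have $\pi_j'=\lambda(\pi_{j-1}-\pi_j)$, with $\pi_{-1}=0$, and $\bar\pi'=\lambda\pi_{n-1}$. So \eqref{rec} gives
\[
\sum_{j<n}\pi_j'u_{n-j}+\bar\pi'u_0=\sum_{j<n}\pi_jp_{n-j}\qquad\text{on }[0,r].
\]
Integration by parts then shows that
\[
\dd W_a=\sum_{j<n}\pi_j(A_a)\,\dd N^{n-j}_a+\bar\pi(A_a)\,\dd N^0_a .
\]
The integrands are continuous, bounded and non-negative, so $W$ is a local supermartingale. It is dominated by a multiple of $1+A_\tau$. Hence $\EE W_\tau\le W_0=u_n(s)$.

All the $u_j$ vanish at $Y$. By Lemma \ref{L:basic}(b), $p_0(R_u)\mathbf 1_{(u<\tau)}$ is the optional projection of $g(Y)\mathbf 1_{(u<\tau)}$. Therefore
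\[
\EE W_\tau=\EE\Big[g(Y)\int_0^{A_\tau}\bar\pi(a)\,\dd a\Big]=\EE[(A_\tau-\zeta_n)_+\,g(Y)].
\]
We have shown that
\[
\EE[(A_\tau-\zeta_n)_+\,g(Y)]\le\EE^{(d)}_s[(\tau-\zeta_n)_+\,g(Y)].
\]
Finally take $\lambda=n/t$ and let $n\to\infty$. Then $\zeta_n\to t$ in $L^1$, and the result follows.
\end{proof}

One consequence is a small deviation bound whose exponent cannot be improved. Let $\lambda_\alpha$ be the principal Dirichlet eigenvalue of $(-\partial^2)^{\beta}$ on $(-1,1)$.

\begin{cor}
There is a constant $C$, depending only on $\alpha$, such that every stable martingale satisfies
\[
\PP(A_{\tau_r}>t)\le C\exp(-\lambda_\alpha t\,r^{-\beta}),\qquad t\ge0,\ r>|x|^2 .
\]
\end{cor}

\begin{proof}
The process $r^{-1/2}X$ is a stable martingale with clock $r^{-\beta}A$, so we may take $r=1$. The killed one-dimensional semigroup has norm $\ee^{-\lambda_\alpha t}$ on $L^2(-1,1)$, and it has a bounded density at time $1$. Hence $\PP^{(1)}_s(\tau>t)\le C'\ee^{-\lambda_\alpha t}$. For $t\ge1$, Theorem \ref{T:time} gives
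\[
\PP(A_\tau>t)\le\EE(A_\tau-t+1)_+\le\int_{t-1}^\infty\PP^{(1)}_s(\tau>a)\,\dd a ,
\]
and the claim follows.
\end{proof}

\section{Further distribution-free results}\label{s:further}

The transform of Section \ref{s:RBZ} carries the exit law over to families of ellipsoids which are not concentric.

\begin{cor}
In the notation of Section \ref{s:RBZ}, suppose that the set $D=\{\ell\neq0,\ |\Phi|^2\le r\}$ is bounded and that $|\ell|$ is bounded away from zero on it. Let $X$ be a stable martingale issued from $x$, where $s:=|\Phi(x)|^2<r$, and let $T$ be its exit time from $D$. Then, for bounded measurable $g$,
\[
\EE\big[h(X_T)\,g(|\Phi(X_T)|^2)\big]=h(x)\,\EE g\big(s+(r-s)/U\big).
\]
\end{cor}

\begin{proof}
By Lemma \ref{L:basic}(a), $T<\infty$ and $\EE A_T<\infty$, so Theorem \ref{T:RBZ} applies. The proof of Lemma \ref{L:basic} uses \eqref{MP} only up to the exit time, and it uses $A_\infty=\infty$ only to make that time finite. So part (b) of that lemma holds for $\Phi(X)$ under $\PP^\circ$.
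\end{proof}

Next we give a version of the Dynkin--Lamperti theorem in which an adversary chooses the direction of each step. Let $\xi_1,\xi_2,\dots$ be identically distributed symmetric real variables, such that $\PP(|\xi_1|>a)$ is regularly varying at infinity with index $-\alpha$. Let $(\mathcal G_n)$ be a filtration such that $\xi_n$ is $\mathcal G_n$-measurable and independent of $\mathcal G_{n-1}$. A \emph{strategy} is a sequence of $\mathcal G_{n-1}$-measurable unit vectors $e_n\in H$. Put
\[
S_n=\sum_{j\le n}\xi_je_j,\qquad N_a=\inf\{n:|S_n|>a\}.
\]
The walk $S$ need not have a scaling limit.

\begin{theorem}\label{T:walk}
As $a\to\infty$, uniformly over all strategies and all spaces $H$,
\[
\frac{a^2}{|S_{N_a}|^2}\Longrightarrow\mathrm{Beta}(\beta,1-\beta)
\qquad\text{and}\qquad
\PP(|\xi_1|>a)\,\EE N_a\longrightarrow\frac{\sin\pi\beta}{\pi\beta} .
\]
\end{theorem}

\begin{proof}
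We allow the strategy and the space to depend on $a$, which gives the uniformity. Put $b_a=2c_\alpha/(\alpha\PP(|\xi_1|>a))$. Let $F=Im(|\cdot|^2)$ with $m\in\mathcal C$. For $|z|\le1$ and $e\in\mathbb S$, put $\Delta(t)=F(z+te)+F(z-te)-2F(z)$. There is a constant $C$, depending only on $m$ and $\alpha$, such that $|\Delta'(t)|\le Ct\mathbf 1_{(t\le C)}$. By symmetry of $\xi_1$,
\[
b_a\,\EE[F(z+\xi_1e/a)-F(z)]-L_eF(z)
=\frac{c_\alpha}\alpha\int_0^\infty\Delta'(t)\Big(\frac{\PP(|\xi_1|>at)}{\PP(|\xi_1|>a)}-t^{-\alpha}\Big)\dd t .
\]
The bracket tends to zero pointwise. By Karamata's theorem \cite{BGT2} and Scheff\'e's lemma, it also tends to zero in $L^1((0,C),t\,\dd t)$. So the right-hand side tends to zero, uniformly in $z$, $e$ and $H$.

Take first $m=1$ on $[0,1]$, so that $L_eF=-\gamma$ in the unit ball. Put $Y^a=|S_{N_a}|^2/a^2$. Optional stopping for $F(S_n/a)$ shows that $\EE N_a=O(b_a)$, and then that
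\begin{equation}\label{meanwalk}
\gamma\,\EE N_a/b_a=Im(0)-\EE\,Im(Y^a)+o(1).
\end{equation}

Next take $m\in C_c^\infty((1,\infty))$, so that $L_eF=0$ in the unit ball. Optional stopping and the bound on $\EE N_a$ give $\EE\,Im(Y^a)\to Im(0)$. Since $Im$ has compact support, any vague limit point of the law of $Y^a$ on $[1,\infty)$ gives $Im$ the integral $Im(0)$. The Laplace transform argument in Lemma \ref{L:basic}(b) identifies this limit point as the law of $1/U$. That is a probability measure, so $Y^a\Rightarrow1/U$.

Returning to \eqref{meanwalk}, the right-hand side converges to $I_1m(0)=1/\Gamma(1+\beta)$, by \eqref{abel}. Thus $\EE N_a/b_a\to1/\Gamma(1+\alpha)$, which is the second claim.
\end{proof}

Our last result shows that, among balls of norms, only ellipsoids have a distribution-free exit law.

\begin{theorem}\label{T:only}
Let $\|\cdot\|$ be a norm on $\RR^d$, and let $T$ denote the exit time from its closed unit ball. Suppose that, for each $x$ with $\|x\|<1$, the law of $\|X_T\|$ is the same for all the processes $X=x+Zv$ with $v\ne0$. Then the norm comes from an inner product.
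\end{theorem}

\begin{proof}
Let $\|v\|=1$, and let $t_\pm>0$ satisfy $\|x\pm t_\pm v\|=1$. By Theorem \ref{T:ladder}(i) in one dimension, $\EE T=(t_+t_-)^\beta/\Gamma(1+\alpha)$.

Let $y>1$. From inside the ball, a jump of $Z$ larger than $y+1$ in modulus takes the norm above $y$, and a jump smaller than $y-1$ does not. The compensation formula therefore gives
\[
\PP(\|X_T\|>y)\sim\frac{2c_\alpha}{\alpha}\,y^{-\alpha}\,\EE T,\qquad y\to\infty .
\]
So $t_+t_-$ does not depend on $v$. Taking $v$ parallel to $x$ shows that $t_+t_-=1-\|x\|^2$.

Apply this at the other points of the same chord. We obtain
\[
1-\|x+tv\|^2=(t_+-t)(t_-+t),\qquad -t_-<t<t_+ .
\]
Hence $\|x+tv\|^2+\|x-tv\|^2=2\|x\|^2+2t^2$ whenever $x\pm tv$ lie in the open ball. By homogeneity the parallelogram law holds everywhere, and the Jordan--von Neumann theorem \cite{JvN} applies.
\end{proof}

\end{document}
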